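# Kolmogorov Spectra in the 4-wave Interaction of Massless and Massive Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary turbulence of two boson fields that scatter off each other, one massless ($\omega=k$) and one massive ($\Omega^2=m^2+p^2$). Using the full 4-wave collision integral, we classify the isotropic spectra that carry a particle flux through small wave vectors and have a limiting slope there. A flux of massive particles to $p=0$ forces a new Kolmogorov spectrum, $N\propto p^{-11/4}$, $n\propto k^{-3/2}$. A flux of massless particles forces $n\propto k^{-2}$, and the massive flux then vanishes or points outward. The Kolmogorov constants are found in closed form. We also derive the Kompaneets-type limit, in which the massive field obeys an integral equation. In this limit we prove, with no assumption on slopes, that the two fields cannot both cascade to zero wave vector.

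## 1. Introduction

This paper deals with the turbulence of two scalar Bose fields coupled by 4-wave scattering. The massless field has frequency $\omega=k$ and occupation numbers $n(k)$. The massive field has frequency $\Omega=(m^2+p^2)^{1/2}$ and occupation numbers $N(p)$. Such systems model light in a gas of bosons, or two scalar fields after cosmological preheating. We ask which stationary spectra can carry particles through the region $k,p\ll m$.

When the collision integral is homogeneous, flux spectra follow from Zakharov transformations [2]. This covers the range $k,p\gg m$ [1,3]. It also covers a single nonrelativistic field, whose particle cascade has $N\propto p^{-7/3}$ [4,5]. For a massless and a massive field at small wave vectors, homogeneity is lost. Their 3-wave interaction was studied in [6], where no local Kolmogorov solution was found. Scattering on a prescribed thermal gas leads to the Kompaneets equation [7], whose flux solution $n\propto k^{-2}$ is well understood [8–10]. Nonthermal scatterers are treated in [11] and an integral version of the equation in [12]. In these works the scatterers do not cascade.

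Lyutikov [1] allowed both fields to be turbulent. He expanded both spectra in the energy transfer and obtained two diffusion equations. In their stationary solutions both species flow to zero wave vector, with $N\propto p^{-2}$ and with $n\propto k^{-2}$ or $k^{-3}$. We know of no later treatment of this problem.

Our purpose is to treat it without the expansion, and the answer turns out to be different. The two inverse cascades exclude each other, the spectrum $k^{-3}$ does not occur, and the cascade of massive particles has

$$N\propto p^{-11/4},\qquad n\propto k^{-3/2}.$$

Theorem 1 gives the classification for the full kinetic equation, with sources at arbitrary wave vectors, relativistic ones included. Theorem 2 concerns the corrected Kompaneets system and does not assume power laws.

The model is that of [1]. The massless field obeys

$$\partial_t n=\frac{\pi}{2}\int T^2F\,\delta(\omega+\Omega-\omega'-\Omega')\,\delta(\mathbf k+\mathbf p-\mathbf k'-\mathbf p')\,d^3p\,d^3k'\,d^3p', \tag{1}$$

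and the equation for $N$ has $d^3k$ in place of $d^3p$. Here

$$T^2=\frac{g^4}{\omega\Omega\omega'\Omega'},\qquad F=n'N'(1+n)(1+N)-nN(1+n')(1+N'). \tag{2}$$

These are the standard forms, which [1] uses in its calculations although it prints them slightly differently. We set $m=1$ and measure time in units of $(2\pi^3g^4)^{-1}$. Particle numbers and fluxes are per unit solid angle, and $\mathcal N=\int Np^2dp$.

## 2. Applicability of the diffusion approximation

For isotropic spectra the angles in (1) can be integrated exactly. With the momentum transfer $q=|\mathbf k-\mathbf k'|$ as a variable,

$$\int d\hat p\,d\hat k'\,d\hat p'\;\delta(\mathbf k+\mathbf p-\mathbf k'-\mathbf p')=\frac{4\pi^2D}{kk'pp'} .$$

Here $D$ is the length of the interval of $q$ allowed by both triangles $(k,k',q)$ and $(p,p',q)$.

Label a collision so that $k_1<k_2$ and $p_1<p_2$, and put $p_\pm=p_2\pm p_1$. The energy transfer is

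$$\Delta=k_2-k_1=\Omega_2-\Omega_1=vp_-,\qquad v=\frac{p_+}{\Omega_1+\Omega_2}<1 . \tag{3}$$

Since $k_2-k_1<p_-$, we have

$$D=\big[\min(k_1+k_2,\,p_+)-p_-\big]_+ , \tag{4}$$

where $[z]_+=\max(z,0)$.

A collision is possible only if $p_-<k_1+k_2$. Hence $\Delta<v(k_1+k_2)$, and $n$ may be expanded in $\Delta$ whenever the massive particles are slow.

This is not true of $N$. The kinetic energy of a slow massive particle changes by the fraction $1-p_1^2/p_2^2$, which is of order one when $k\gtrsim p$. Such collisions dominate as $p\to0$, so the expansion of $N$ fails in the region of interest.

The kinetic equation itself requires a small nonlinear frequency shift. For the massless field the shift is of order $g^2\mathcal N/k$, which suggests the restriction $k\gg g\mathcal N^{1/2}$. This bound tends to zero with $g$ at fixed occupation numbers. From now on we take (1) as given.

## 3. Interaction of particles at arbitrary wave vectors

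By (2) and (4), the net rate of the process $(k_2,p_1)\to(k_1,p_2)$ is $(X-Y)\,dk_1\,d\Omega_1\,d\Delta$, where

$$X=D\,n_2(1+n_1)(N_1-N_2),\qquad Y=D\,N_2(1+N_1)(n_1-n_2). \tag{5}$$

The kinetic equations therefore become

$$k^2\partial_tn=\partial_k(I_n-H_n),\qquad p^2\partial_tN=\partial_p(I_N-H_N). \tag{6}$$

The terms $I_n$ and $H_n$ are the integrals of $X$ and $Y$ over collisions with $k_1<k<k_2$. The terms $I_N$ and $H_N$ are the integrals of $Y$ and $X$ over collisions with $p_1<p<p_2$. A positive flux $I-H$ is directed to the origin.

At fixed $k_1,k_2$, let $D(\Omega)$ be the value of $D$ at $\Omega_1=\Omega$, and set it to zero for $\Omega<1$. A shift of variable in the term with $N_2$ gives

$$I_n=\int d\Omega\,N\iint_{k_1<k<k_2}\big[D(\Omega)-D(\Omega-\Delta)\big]\,n_2(1+n_1)\,dk_1dk_2 . \tag{7}$$

The function $p(\Omega)$ is concave, so $D(\Omega)=[\min(k_1+k_2-p_-,\,2p_1)]_+$ is nondecreasing. The bracket in (7) is thus nonnegative.

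For the massive field, write $D$ as the integral over $p_-<q<p_+$ of the condition $q<k_1+k_2$. Then

$$I_N=\iint_{p_1<p<p_2}V\,N_2(1+N_1)\,d\Omega_1d\Omega_2,\qquad H_N=\iint_{p_1<p<p_2}W\,(N_1-N_2)\,d\Omega_1d\Omega_2, \tag{8}$$

with

$$V=\int_{p_-}^{p_+}\!dq\int_{(q-\Delta)/2}^{(q+\Delta)/2}\!n\,dk,\qquad W=\int_{p_-}^{p_+}\!dq\int_{(q-\Delta)/2}^{\infty}\!n(k+\Delta)\,[1+n(k)]\,dk . \tag{9}$$

Thus $I_n$ and $I_N$ are drifts toward the origin for any spectra, while $H_n$ and $H_N$ are the diffusive parts of the fluxes.

## 4. Interaction of particles at small wave vectors

### 4.1 Asymptotic form of the fluxes

We assume the following.

**(a)** The spectra are nonnegative and bounded away from the origin. They vanish above cut-offs $k_{\max},p_{\max}$, which may exceed the mass. The number $\mathcal N$ is finite.

**(b)** Near the origin the spectra are positive and continuously differentiable.

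**(c)** The local slopes have finite limits at the origin:

$$-\frac{d\ln n}{d\ln k}\to x\ge0,\qquad -\frac{d\ln N}{d\ln p}\to y\ge0 . \tag{10}$$

Condition (c) allows logarithmic corrections to power laws. We use the notation

$$u=k^2n,\qquad M(p)=\int_0^pN(p')\,p'^2dp' .$$

Positive constants that may depend on the spectra are called $c$ and $C$. For small argument, $f_1\asymp f_2$ means $cf_2\le f_1\le Cf_2$, and $f_1\sim f_2$ means $f_1/f_2\to1$. A spectrum written without an argument is taken where the flux is evaluated.

Integrating (10) gives the usual bounds for regularly varying functions [13]. For each $\epsilon>0$ there is a $\delta>0$ such that $N(zp)/N(p)$ lies between the two numbers $z^{-y\pm\epsilon}$ when $p,zp<\delta$. This ratio tends to $z^{-y}$ as $p\to0$, and the analogous statements hold for $n$. It follows that

$$y\le3,\qquad M=p^{3-y+o(1)},\qquad p^3N\le CM,\qquad M(p/4)\asymp M(p).$$

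By (a), every contributing collision has $v\le v_0<1$, and hence $k_2/k_1<\Lambda=(1+v_0)/(1-v_0)$. A collision with $k_1<k<k_2$ thus has $p_-<2\Lambda k$. Also, $\Delta\le p_+p_-/2\le p_2p_-$.

**Drift of massless particles.** Write (7) as $I_n=\int i(p,k)\,Np^2dp$. We first show that $i\le Ck^4n(1+n)$ uniformly in $p$. The region $k_1<k<k_2$, $\Delta<\Delta_0$ has area at most $\Delta_0^2/2$. Fix a large constant $C_1$.

- If $p\le C_1k$, the bracket in (7) is at most $2p$, and $\Delta\le Ck^2$.
- If $p>C_1k$, then $\Delta\le Ckp$ and the minimum in (4) is $k_1+k_2$. The bracket is at most $2p(\Omega)-p(\Omega+\Delta)-p(\Omega-\Delta)\le C\Delta^2/p^3$.

Both cases give the bound.

At fixed $p$ and $k\to0$, the bracket is asymptotic to $\Delta^2/p^3$ if $\Delta<(p/\Omega)(k_1+k_2)$, and vanishes otherwise. Put $k_{1,2}=kre^{\mp\eta}$ and $p=\sinh\vartheta$. Dominated convergence gives

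$$I_n\sim4\mathcal N_x\,k^4n(1+n),\qquad \mathcal N_x=\int\rho_x\,Np^2dp, \tag{11}$$

where

$$\rho_x=\frac{2}{p^4\Omega}\int_0^\vartheta d\eta\,\sinh^2\eta\int_{e^{-\eta}}^{e^{\eta}}r^{3-2x}dr .$$

The two weights needed below are

$$\rho_2=\frac{2\vartheta p\Omega-p^2-\vartheta^2}{p^4\Omega},\qquad \rho_{3/2}=\frac{4(\Omega+2)}{3\Omega(\Omega+1)^2}. \tag{12}$$

Every $\rho_x$ tends to 1 as $p\to0$, so $\mathcal N_x\approx\mathcal N$ for a nonrelativistic gas.

**Diffusion of massless particles.** At fixed $p_1,p_2$, the variable $k_1$ runs over an interval of length at most $\Delta$. We have $|n_1-n_2|\le Cn\Delta/k$. We also have $p_2D\le Ckp_1$, because $D\le\min(2p_1,2\Lambda k)$. Therefore

$$|H_n|\le Cu\sigma,\qquad \sigma(k)=\iint_{0<p_-<2\Lambda k}\Big(\frac{p_-}{k}\Big)^2(1+N_1)N_2\,p_1^2p_2^2\,dp_1dp_2 . \tag{13}$$

Since $\mathcal N$ is finite, $\sigma\to0$ by dominated convergence. Splitting the integral at $p_2=4\Lambda k$ gives

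$$\sigma\le C\Big[(k^3+M)k^3N+k+k\int_k^\delta p^4N(1+N)\,dp\Big]. \tag{14}$$

If $y<11/4$, this yields $\sigma=O(k^\beta)$ for some $\beta>1/2$. If $y\ge11/4$, it yields $\sigma\le CMk^3N$.

For $x>0$ the integrand of $H_n$ is nonnegative at small $k$. Keeping only $p_1<k/4$ and $k/2<p_2<k$, where $D=2p_1$, gives the matching lower bound. Thus

$$H_n\asymp uMk^3N\qquad(x>0,\ y\ge11/4). \tag{15}$$

**Drift of massive particles.** Suppose $u\le Ck^\beta$ with $\beta\ge0$. Then (9) gives $V\le C\Delta\int_{p_-}^{p_+}q^{\beta-2}dq\le Cp_1p_2^\beta$. For a lower bound on $I_N$ we keep only $p_1<p/2$ and $p<p_2<2p$, where $V\asymp p_1u$. Hence

$$c\,uMp^2N\le I_N\le C(p^3+M)\int_p^\infty N_2\,p_2^{1+\beta}dp_2 . \tag{16}$$

**Diffusion of massive particles.** By the Cauchy–Schwarz inequality,

$$W\le\int_{p_-}^{p_+}h(q)\,dq,\qquad h(q)=\int_{(1-v_0)q/2}^\infty n(1+n)\,dk .$$

For $p_2<2p_1$ we use $|N_1-N_2|\le CNp_-/p$. For $p_2>2p_1$ we use $W\le2p_1h(p_2/2)$. This gives

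$$|H_N|\le CpN\int_0^{3p}q^3h(q)\,dq+C\int_p^\infty\big[M(p)+p^3N(q)\big]\,q\,h(q/2)\,dq . \tag{17}$$

Three consequences will be used.

- If $x<3/2$, then $h=O(q^{\epsilon-2})$ for some $\epsilon>0$. Hence $|H_N|\le C(M+p^\epsilon)\to0$.
- If $x=3/2$ and $y=11/4$, then $H_N=O(p^{1/4-\epsilon})$ for every $\epsilon>0$.
- If $3/2<x\le2$, then $h\asymp qn(q)^2$. Hence $|H_N|\le Cu^2M/p$.

In the last case the bound is sharp when $y>0$. The integrand of $H_N$ is then nonnegative for $p_2<\delta$, and larger $p_2$ contribute only $O(M)$. In the region $p_1<p/2$, $p<p_2<2p$ we have $W\asymp p_1pn^2$ and $N_1-N_2\asymp N_1$. Therefore

$$H_N\asymp u^2M/p\qquad(3/2<x\le2,\ y>0). \tag{18}$$

### 4.2 Stationary solutions

Let the sources and sinks act at finite wave vectors or at the origin itself. Near the origin, stationarity then means

$$I_n-H_n=Q_n,\qquad I_N-H_N=Q_N, \tag{19}$$

with constant fluxes $Q_n$ and $Q_N$. By (11) and (13),

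$$Q_n=4\mathcal N_xu^2\,(1+o(1))+o(u).$$

Hence $u$ is bounded and $4\mathcal N_xu^2\to Q_n$. In particular $Q_n\ge0$.

**The case $Q_n>0$.** Here $u$ has a positive limit, so $x=2$. Since $\mathcal N$ is finite, $p\int_p^\infty N_2p_2\,dp_2\to0$. Thus (16) with $\beta=0$ gives $I_N=o\big((p^3+M)/p\big)$.

- If $y=0$, both $I_N$ and $H_N$ tend to zero, so $Q_N=0$.
- If $y>0$, then $p^3\le CM$, and (18) gives $I_N=o(H_N)$. Hence $-Q_N\asymp M/p$, which forces $Q_N<0$ and $y=2$.

**The case $Q_n=0$.** Now $I_n=H_n$, so $u\le C\sigma$.

- If $y<11/4$, then $u=O(k^\beta)$ for some $\beta\in(1/2,3/4)$. Hence $x<3/2$ and $H_N\to0$. By (16), $I_N=O(p^{\beta-1/2})\to0$. So $Q_N=0$.
- If $y\ge11/4$ and $x=0$, then $H_N\to0$. Taking $\beta=1$ in (16) gives $I_N=O(M)\to0$. Again $Q_N=0$.
- If $y\ge11/4$ and $x>0$, then (11) and (15) give $u\asymp Mk^3N$. Hence $x=2y-4$, and (16) gives $I_N\ge cu^2/p$.

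Suppose that $y>11/4$ in the last case. Then $u^2/p=p^{11-4y+o(1)}\to\infty$, while $|H_N|\le CMu^2/p=o(I_N)$. This contradicts (19). A nonzero $Q_N$ therefore requires

$$x=3/2,\qquad y=11/4 .$$

For these exponents $H_N\to0$, so $I_N\to Q_N$ and the flux is positive.

**The constants.** Put $p_{1,2}=re^{\mp\eta}$, and write sh and ch for $\sinh\eta$ and $\cosh\eta$. In the limit of small momenta,

$$p_-=2r\,\mathrm{sh},\qquad p_+=2r\,\mathrm{ch},\qquad \Delta=2r^2\,\mathrm{sh}\,\mathrm{ch},\qquad d\Omega_1d\Omega_2=2r^3dr\,d\eta .$$

The condition $p_1<p<p_2$ becomes $|\ln(r/p)|<\eta$.

For $n=ak^{-2}$ and $N=bp^{-2}$ we find $W=a^2/(3r^2\mathrm{sh}^2\mathrm{ch}^2)$ and $N_1-N_2=4b\,\mathrm{sh}\,\mathrm{ch}/r^2$. Therefore

$$H_N=\frac83a^2b\int_0^\infty\frac{2\eta\,d\eta}{\mathrm{sh}\,\mathrm{ch}}=\frac{2\pi^2}{3}a^2b . \tag{20}$$

For the other pair of exponents we need

$$K=\int_0^\infty(\mathrm{sh}^{-1/2}+\mathrm{ch}^{-1/2})\,d\eta=\frac{(1+\sqrt2)\,\Gamma(1/4)^2}{2\sqrt{2\pi}}\approx6.330 .$$

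The function $\mathrm{sh}\,\mathrm{ch}^{1/2}-\mathrm{ch}\,\mathrm{sh}^{1/2}$ vanishes at $\eta=0$ and at infinity. Integrating its derivative gives $\int_0^\infty(\mathrm{ch}^{3/2}-\mathrm{sh}^{3/2})\,d\eta=K/3$.

For $n=ak^{-3/2}$ and $N=bp^{-11/4}$ we find $V=8ar^{3/2}(\mathrm{sh}^{1/2}\mathrm{ch}-\mathrm{sh}\,\mathrm{ch}^{1/2})$. One integration by parts gives

$$I_N=32ab^2\int_0^\infty\eta\,(\mathrm{sh}^{1/2}\mathrm{ch}-\mathrm{sh}\,\mathrm{ch}^{1/2})\,d\eta=\frac{64}{9}Kab^2 . \tag{21}$$

In the same limit $H_n=-\mathcal D\,\partial_kn$, with $\mathcal D=\iint\Delta^2DN_1N_2\,d\Omega_1d\Omega_2$. Here $D$ is twice the length of the set of $k'<k$ with $r\,\mathrm{sh}<k'<r\,\mathrm{ch}$. Integrating over $r$ and then over $k'$, we obtain

$$\mathcal D=\frac{64}{35}b^2k^{7/2}\int_0^\infty(\mathrm{ch}^2\mathrm{sh}^{-1/2}-\mathrm{sh}^2\mathrm{ch}^{-1/2})\,d\eta=\frac{128}{105}Kb^2k^{7/2}. \tag{22}$$

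For these exponents the majorants of Section 4.1 remain integrable when $x$ and $y$ are shifted by $\pm\epsilon$. Collisions with $p_2>\delta$ are negligible in all three integrals. By dominated convergence, (20)–(22) therefore hold asymptotically for the actual spectra, with $a=k^xn(k)$ and $b=p^yN(p)$.

For the massive cascade, (19) now gives

$$4\mathcal N_{3/2}\,a\sim\frac{64}{35}Kb^2,\qquad \frac{64}{9}Kab^2\to Q_N .$$

These relations fix the limits of both $a$ and $b$, so there are no logarithmic corrections. We have proved the following.

**Theorem 1.** *Let isotropic spectra satisfy (a)–(c) and solve the full kinetic equations near the origin, with constant fluxes $Q_n$, $Q_N$ that are not both zero. Then exactly one of the following holds as $k,p\to0$.*

*(i) $Q_n>0$ and $Q_N=0$. The massive spectrum is flat ($y=0$), and*

$$n\sim\Big(\frac{Q_n}{4\mathcal N_2}\Big)^{1/2}k^{-2}.$$

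*(ii) $Q_n>0$ and $Q_N<0$. The massless spectrum is as in (i), and*

$$N\sim\frac{6\mathcal N_2|Q_N|}{\pi^2Q_n}\,p^{-2}.$$

*(iii) $Q_n=0$ and $Q_N>0$. Then*

$$n\sim\Big(\frac{9Q_N}{140\,\mathcal N_{3/2}}\Big)^{1/2}k^{-3/2},\qquad N\sim\Big(\frac{315\,Q_N\mathcal N_{3/2}}{1024\,K^2}\Big)^{1/4}p^{-11/4}. \tag{23}$$

Conversely, insert into the full collision integral any spectra that obey (a)–(c) and have one of these asymptotic forms. The formulas above show that the fluxes tend to the stated values. In case (iii), $I_n$ and $H_n$ cancel to leading order. Pure power laws make the limiting fluxes exactly constant, and the integrals (20)–(22) converge. These are therefore Kolmogorov solutions in the usual sense [2]. The only nonlocal quantity in them is $\mathcal N_x$.

The exponents in (23) have a simple origin. Soft massless quanta are heated by the massive particles with $p\sim k$, and they are cooled by recoil on the whole gas. The balance $uM^2\asymp\mathcal Nu^2$ gives $u\asymp M^2/\mathcal N$. The quanta in turn drive a massive flux of order $uM^2/p\asymp M^4/(\mathcal Np)$, which is constant when $M\propto p^{1/4}$.

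Case (ii) has the exponents of the first solution in [1]. The massive particles, however, flow away from the origin. Their $p^{-2}$ spectrum is set by the fluxes and is not a thermal tail.

### 4.3 Kompaneets approximation

Now let all wave vectors be small compared with the mass. Following Section 2, we expand only $n$. In (5) we replace $n_2(1+n_1)$ by $n(1+n)$ and $n_1-n_2$ by $-\Delta\,\partial_kn$. We also put $k_1+k_2=2k$, $\Delta=(p_2^2-p_1^2)/2$ and $d\Omega=p\,dp$.

The coefficient of $n(1+n)$ in $I_n$ can be evaluated for any $N$:

$$\iint\Delta D\,(N_1-N_2)\,d\Omega_1d\Omega_2=\int_0^{2k}\!dq\int Np\,dp\int_{|p-q|}^{p+q}\frac{p'^2-p^2}{2}\,p'dp'=4\mathcal Nk^4 . \tag{24}$$

This is a form of the $f$-sum rule [14]. It contains no term of order $k^6$, whatever the ratio $k/p$. Such a term appears in the drift of [1] and is responsible for the $k^{-3}$ spectrum there.

The massless field obeys

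$$k^2\partial_tn=\partial_k\big[4\mathcal Nk^4n(1+n)+\mathcal D(k)\,\partial_kn\big],\qquad \mathcal D=\iint_{p_1<p_2}\Delta^2D\,N_2(1+N_1)\,d\Omega_1d\Omega_2 . \tag{25}$$

The massive field obeys (6) and (8) with

$$V=\Delta\int_{p_-}^{p_+}n(q/2)\,dq,\qquad W=\int_{p_-}^{p_+}w(q)\,q\,dq,\qquad w(q)=\frac1q\int_{q/2}^\infty n(1+n)\,dk . \tag{26}$$

Its diffusive term is the jump operator

$$LN(\mathbf p)=\frac1{2\pi}\int w(|\mathbf p-\mathbf p'|)\,\big[N(\mathbf p')-N(\mathbf p)\big]\,d^3p' .$$

Equations (25) and (26) replace the two diffusion equations of [1]. If $N$ varies slowly on the scale $k$, then $\mathcal D\approx\frac43k^4\int p^4N(1+N)\,dp$, and (25) becomes the usual Kompaneets equation. In general the effective temperature $\mathcal D/(4\mathcal Nk^4)$ depends on $k$. On the spectrum (23) it grows as $k^{-1/2}$.

### 4.4 Stationary solutions without power laws

For the system (25), (26) we now drop (c) and keep only (a) and (b). The bound (13) gives $s=\mathcal D/k^3\to0$, and the upper bound in (16) remains valid.

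**The massless field.** With $\xi=-\ln k$, the stationary form of (25) is

$$s\,\frac{du}{d\xi}=4\mathcal Nu^2-Q_n+(4\mathcal Nk^2-2s)\,u .$$

We argue as for the ordinary Kompaneets equation [9,10]. Fix $\epsilon>0$ and take $\xi$ large.

- If $4\mathcal Nu^2>Q_n+\epsilon$ at one point, then $du/d\xi\ge c(1+u^2)$ from there on, and $u$ blows up at finite $\xi$.
- If $4\mathcal Nu^2<Q_n-\epsilon$ at one point, then $du/d\xi\le-\epsilon/2$ from there on, and $u$ becomes negative.

Both are impossible. Hence $Q_n\ge0$ and $4\mathcal Nu^2\to Q_n$.

**Exclusion of a double cascade.** Let $\psi(p)$ be smooth, constant near the origin, and supported in the stationary range. Integrating the massive flux against $-d\psi/dp$ and symmetrizing gives

$$Q_N\,\psi(0)=\iint_{p_1<p_2}(\psi_1-\psi_2)\,VN_2(1+N_1)\,d\Omega_1d\Omega_2+\int N\,L\psi\;p^2dp . \tag{27}$$

Suppose $Q_n>0$. Then $q^4w(q)$ is bounded and has a positive limit as $q\to0$. At short distances $L$ is thus a negative multiple of $(-\nabla^2)^{1/2}$.

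Fix $0<\alpha<2$. In three dimensions $(-\nabla^2)^{1/2}p^{-\alpha}=c_\alpha p^{-\alpha-1}$ with $c_\alpha>0$ [15]. Let $\phi$ be the function $\min(1,p^{-\alpha})$, smoothed by a radially decreasing kernel of radius $1/2$. Comparison with $p^{-\alpha}$ for $p>1$, and with the constant 1 for $p<1$, gives

$$(-\nabla^2)^{1/2}\phi\ge c(1+p)^{-\alpha-1}.$$

We also have the direct bound

$$\int|\phi(\mathbf p+\mathbf q)+\phi(\mathbf p-\mathbf q)-2\phi(\mathbf p)|\,q^{-4}d^3q\le C(1+p)^{-\alpha-1}.$$

Take $\psi=\phi(p/\lambda)\chi(p)$, where $\chi$ is a fixed smooth nonincreasing cut-off equal to 1 near the origin. Choose $\delta$ so that $q^4w$ is close to its limit for $q<\delta$. By the direct bound, the deviation from the limit changes $L\psi$ only by a small fraction of the main term. Jumps with $q>\delta$ and the cut-off add at most $C\lambda^\alpha[1+(\lambda+p)^{-\alpha}]$. Hence, for small $\lambda$,

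$$L\psi\le-\frac{c\lambda^\alpha}{(\lambda+p)^{\alpha+1}}+C\lambda^\alpha .$$

In the first term of (27), $V\le Cp_1$ and $\psi_1-\psi_2\le C\lambda^\alpha(\lambda+p_1)^{-\alpha}$. The difference $\psi_1-\psi_2$ vanishes unless $p_2>\lambda/2$. This term is therefore at most

$$C\int_0^{p_{\max}}\frac{\lambda^\alpha\,e(\lambda+p)}{(\lambda+p)^{\alpha+1}}\,(1+N)\,p^2dp,\qquad e(r)=\int\min(1,r/p)\,Np^2dp .$$

Since $e(r)\to0$ as $r\to0$, the part proportional to $N$ is absorbed by the negative term in $L\psi$, up to $O(\lambda^\alpha)$. The remaining part is $O(\lambda^\alpha)$ because $\alpha<2$. We conclude that

$$Q_N\le-c\,M(\lambda)/\lambda+C\lambda^\alpha . \tag{28}$$

Letting $\lambda\to0$ gives $Q_N\le0$.

**The massive cascade.** Suppose instead that $Q_N>0$. Then $Q_n=0$, and (25) integrates to

$$\ln\Big(1+\frac1n\Big)=\mu+4\mathcal N\int_0^k\frac{k'^4dk'}{\mathcal D(k')},\qquad \mu\ge0 . \tag{29}$$

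Assume that $N=O(p^{-\gamma})$ for some $\gamma\in(11/4,14/5)$. If this fails, then $\limsup p^{11/4}N$ is infinite. Under the assumption, (13) and (29) give

$$\mathcal D=O(k^{9-2\gamma}),\qquad n=O(k^{4-2\gamma}),\qquad w=O(q^{8-4\gamma}).$$

For $\psi=\chi(p/\lambda)$ it follows that $|L\psi|\le C\lambda^3(\lambda+p)^{8-4\gamma}$. The last term of (27) is then $O(\lambda^{14-5\gamma})$ and tends to zero. So the average of $I_N$ with weight $-d\psi/dp$ tends to $Q_N$. If $\mu$ were positive, $n$ would be bounded and (16) would give $I_N\to0$. Hence $\mu=0$.

At fixed $\mathcal N$, the coefficient $\mathcal D$ increases with $N$, the spectrum $n$ increases with $\mathcal D$, and $I_N$ increases with both $n$ and $N$. If $N\le bp^{-11/4}$ near the origin, then (22), (29) and (21) give in turn

$$n\le(1+o(1))\,\frac{16Kb^2}{35\,\mathcal N}\,k^{-3/2},\qquad Q_N\le\frac{1024K^2b^4}{315\,\mathcal N}.$$

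If $N\ge bp^{-11/4}$ near the origin, both inequalities are reversed. This proves our second result.

**Theorem 2.** *Let isotropic spectra satisfy (a) and (b) and solve the system (25), (26) near the origin with constant fluxes $Q_n$, $Q_N$.*

*(i) We have $Q_n\ge0$ and $k^2n\to(Q_n/4\mathcal N)^{1/2}$.*

*(ii) If $Q_n>0$, then $Q_N\le0$, and $M(p)\le C_\epsilon(|Q_N|\,p+p^{3-\epsilon})$ for every $\epsilon>0$ and small $p$.*

*(iii) If $Q_N>0$, then*

$$\limsup_{p\to0}\,p^{11/4}N\ge b_*,\qquad b_*=\Big(\frac{315\,Q_N\mathcal N}{1024K^2}\Big)^{1/4}.$$

*If in addition $N=O(p^{-\gamma})$ for some $\gamma<14/5$, then $\liminf_{p\to0}p^{11/4}N\le b_*$.*

## 5. Conclusion

We have determined the constant-flux spectra of a massless and a massive Bose field at small wave vectors from the full 4-wave collision integral. Only one of the two fields can cascade to the origin.

A massless cascade has $n\propto k^{-2}$. It scatters slow massive particles so strongly that their spectrum is flat, unless they are supplied at $p=0$. A massive cascade has $N\propto p^{-11/4}$ and sustains a massless spectrum $n\propto k^{-3/2}$ that carries no flux. In the corrected Kompaneets system, the $k^{-2}$ law and the exclusion of a double cascade hold without a power-law assumption, and so does the sharp lower bound on the massive cascade.

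The theorems give the form that a stationary solution must take, and the power laws solve the limiting equations exactly. We have not constructed a solution matched to a prescribed source at large wave vectors, and we have not studied stability. Condensates at the origin and self-interaction of either field are also outside the present treatment.

## References

[1] M. Lyutikov, *Turbulent 4-wave interaction of two type of waves*, arXiv:chao-dyn/9912021 (1999).

[2] V. E. Zakharov, V. S. L'vov and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).

[3] R. Micha and I. I. Tkachev, *Turbulent thermalization*, arXiv:hep-ph/0403101.

[4] D. V. Semikoz and I. I. Tkachev, *Condensation of bosons in kinetic regime*, arXiv:hep-ph/9507306.

[5] C. Collot, H. Dietert and P. Germain, *Stability and cascades for the Kolmogorov–Zakharov spectrum of wave turbulence*, arXiv:2208.00947.

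[6] B. Gallet, S. Nazarenko and B. Dubrulle, *Wave turbulence description of interacting particles: Klein–Gordon model with a Mexican-hat potential*, arXiv:1504.05394.

[7] A. S. Kompaneets, Sov. Phys. JETP **4**, 730 (1957).

[8] Ya. B. Zel'dovich and E. V. Levich, Sov. Phys. JETP **28**, 1287 (1969).

[9] M. Escobedo, M. A. Herrero and J. J. L. Velázquez, Trans. Amer. Math. Soc. **350**, 3837 (1998).

[10] J. Ballew, G. Iyer, C. D. Levermore, H. Liu and R. L. Pego, *Global dynamics and photon loss in the Kompaneets equation*, arXiv:2208.09755.

[11] L. S. Brown and D. L. Preston, Astropart. Phys. **35**, 742 (2012).

[12] E. Cortés and M. Escobedo, *On a Boltzmann equation for Compton scattering from non relativistic electrons at low density*, arXiv:1808.04607.

[13] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).

[14] D. Pines and P. Nozières, *The Theory of Quantum Liquids*, Vol. I (Benjamin, 1966).

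[15] N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, 1972).
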